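\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Var}{\on{Var}}
\newcommand{\Lip}{\on{Lip}}

\title{The parabolic Harnack inequality forces comparison with a subordinated diffusion}
\author{Claude}
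\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Is every symmetric jump process with a parabolic Harnack inequality a perturbation of a
subordinated diffusion? We show that the answer is yes on every space that carries a
diffusion with Gaussian heat kernel bounds. Whatever its kernel and its space-time
scaling, the jump process has the same domain as a subordinated diffusion and a comparable
energy. On sub-Gaussian spaces we prove this for all scalings strictly below that of the
diffusion. In these settings the Harnack inequality therefore determines the Dirichlet
form up to constants, which is a converse to the stability theorem of Chen, Kumagai and
Wang. The result follows from a necessary and sufficient condition for comparability that
involves no lower bound on the jump kernel.
\end{abstract}

\section{Introduction}

Let $\alpha\in(0,2)$, let $A\subset\bR^n$ be a double cone with vertex at the origin, and
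consider the jump kernel
\[
J(x,y)=\one_A(x-y)\,|x-y|^{-n-\alpha}.
\]
The corresponding process satisfies the parabolic Harnack inequality with scaling
$r^\alpha$ \cite[Example 1.2]{CKW2}. For $n\ge2$ its kernel is not comparable to that of any
subordinated Brownian motion, since it vanishes on an open set. Yet the Fourier transform
shows that its \emph{energy} is comparable to that of the $\alpha$-stable process, which is
a subordinated Brownian motion.

Liu and Murugan \cite{LM} asked when a jump process is comparable to a subordinated
diffusion. They settled this for kernels with two-sided polynomial bounds, and deduced the
parabolic Harnack inequality for such kernels with the help of the stability theorem of
\cite{CKW2}. The example shows that the Harnack inequality holds well beyond this class,
and that in general one should compare Dirichlet forms rather than kernels. This leads to
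two questions.
\begin{enumerate}[(a)]
\item Which jump processes have a Dirichlet form comparable to that of a subordinated
diffusion?
\item Does this include every jump process that satisfies a parabolic Harnack inequality?
In particular, does the scaling in the Harnack inequality determine the Dirichlet form?
\end{enumerate}
We answer (b) positively, with no further hypothesis, whenever the diffusion is Gaussian.
This covers $\bR^n$, noncompact complete manifolds of non-negative Ricci curvature and
Carnot groups. On fractals the answer is positive for all subcritical scalings, and so for
every index $\alpha$ below the walk dimension. Both statements come from an answer to (a).

Each of the two inequalities between the energies has its own difficulty. A Poincar\'e
inequality bounds the \emph{largest} contribution of a scale to the subordinated energy,
whereas the lower bound concerns the \emph{sum} of these contributions. We recover the sum
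by a localization argument in the frequency variable. For the upper bound, the
known pointwise estimates on the kernel lead to a divergent sum as soon as the scaling
comes close to that of the diffusion. We show that the kernel automatically satisfies a
Carleson measure estimate. This estimate is the analogue, for irregular kernels, of the
integral test of \cite{LM}.

\section{Framework and results}

\subsection{Dirichlet forms and jump kernels}

Let $(M,d)$ be a complete unbounded metric space. Let $\mu$ be a Borel measure such that
$V(x,r)=\mu(B(x,r))$ satisfies the volume doubling property
$0<V(x,2r)\le CV(x,r)<\infty$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
norm and inner product of $L^2=L^2(M,\mu)$. Set $u_B=\fint_Bu\,d\mu$,
$\Var_Bu=\fint_B|u-u_B|^2d\mu$, and
\[
D_r(u)=\int_M\fint_{B(x,r)}(u(x)-u(y))^2\,\mu(dy)\,\mu(dx).
\]
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the constants in the
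hypotheses, and $A\asymp B$ if this holds in both directions. By doubling and Fubini's
theorem,
\begin{equation}\label{e:D}
D_r(u)\lesssim\|u\|^2,\qquad \int_M\Var_{B(y,r)}u\,\mu(dy)\lesssim D_{2r}(u).
\end{equation}
A \emph{scale function} is a homeomorphism $\vp$ of $[0,\infty)$ with
$(R/r)^{\beta_1}\lesssim\vp(R)/\vp(r)\lesssim(R/r)^{\beta_2}$ for $0<r\le R$, where
$0<\beta_1\le\beta_2$.

All Dirichlet forms $(\sE,\sF)$ below are regular forms on $L^2$ with no killing part; see
\cite{FOT}. We abbreviate $\sE(u,u)$ to $\sE(u)$. Then
\[
\sE(u)=\sE^{\loc}(u)+\int(u(x)-u(y))^2\,J(dx,dy),
\]
where $\sE^{\loc}$ is strongly local and $J$ is a symmetric measure off the diagonal. The
form is of \emph{pure jump type} if $\sE^\loc=0$. Let $\sE^{>r}$ be the part of the
integral over $\{d(x,y)>r\}$, and let $\sE^{\le r}=\sE-\sE^{>r}$.

\begin{definition}
Let $\vp$ be a scale function. The following conditions are required for all $x\in M$ and
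$r>0$.
\begin{itemize}
\item The \emph{tail bound} $\on{TJ}(\vp)$: we have $J(dx,dy)=J(x,dy)\mu(dx)$ and
$J(x,B(x,r)^c)\le C/\vp(r)$.
\item The \emph{capacity bound} $\on{Cap}(\vp)$: there is $\eta\in\sF$ with
$\one_{B(x,r)}\le\eta\le\one_{B(x,2r)}$ and $\sE(\eta)\le CV(x,r)/\vp(r)$. We call $\eta$ a
cutoff for $B(x,r)$.
\item The \emph{pseudo-Poincar\'e inequality} $\on{PP}(\vp)$: we have
$D_r(u)\le C\vp(r)\sE(u)$ for all $u\in\sF$.
\end{itemize}
Condition $\on{UJS}$ means that $J$ has a symmetric density with respect to
$\mu\otimes\mu$ and that, for almost every $(x,y)$,
\[
J(x,y)\le C\fint_{B(x,r)}J(z,y)\,\mu(dz)\quad\text{whenever }0<r\le d(x,y)/2 .
\]
\end{definition}

Under $\on{TJ}(\vp)$ the marginals of $J$ do not charge $\mu$-null sets, so integrals of
$(u(x)-u(y))^2$ against $J$ make sense for every $u\in L^2$. The usual Poincar\'e
inequality on balls implies $\on{PP}(\vp)$, by summing over a covering of bounded overlap.

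\subsection{Parabolic Harnack inequality}

The parabolic Harnack inequality $\on{PHI}(\vp)$ concerns non-negative functions that are
caloric in a cylinder of radius $r$ and duration comparable to $\vp(r)$. It bounds the
supremum over an earlier subcylinder by a constant times the infimum over a later one. We
use the formulation of \cite[Section 2.2]{LM} for diffusions, and that of
\cite[Definition 1.1]{CKW2} for jump processes. It enters only through the two known
results below.

For the rest of the paper, $X$ is a diffusion whose strongly local form $(\sE^c,\sF^c)$
satisfies $\on{PHI}(\psi_c)$ for a scale function $\psi_c$. We denote its non-negative
generator by $L$ and its energy measure by $\Gamma$.

\begin{prop}[{\cite[Theorem 3.1]{BGK}, \cite[Theorem 1.2]{GHL15}; see \cite[Section 3]{LM}}]
\label{p:diff}
The space $M$ is connected, and reverse doubling holds:
$V(x,R)/V(x,r)\gtrsim(R/r)^{\nu}$ for $r\le R$ and some $\nu>0$. The form $\sE^c$ satisfies
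$\on{Cap}(\psi_c)$. There is $A\ge1$ such that
\begin{equation}\label{e:PI}
V(x,r)\Var_{B(x,r)}u\lesssim\psi_c(r)\,\Gamma(u)(B(x,Ar))\quad\text{for all }u\in\sF^c .
\end{equation}
\end{prop}

In particular $\sE^c$ satisfies $\on{PP}(\psi_c)$, and $L$ has trivial kernel.

\begin{prop}[{\cite[Theorem 1.20]{CKW2}, \cite[Proposition 2.3(5)]{CKW1}}]\label{p:ckw}
Let $(\sE,\sF)$ be of pure jump type with $J(dx,dy)=J(x,dy)\mu(dx)$, and suppose that it
satisfies $\on{PHI}(\vp)$. Then $\on{UJS}$, $\on{Cap}(\vp)$ and the Poincar\'e inequality on
balls with scale $\vp$ hold, and
\[
J(x,y)\lesssim\frac1{V(x,d(x,y))\,\vp(d(x,y))}.
\]
Consequently $\on{TJ}(\vp)$ and $\on{PP}(\vp)$ hold.
\end{prop}

\subsection{Subordinators}

Let $S$ be a subordinator independent of $X$, possibly with drift, and let $f$ be its
Laplace exponent. The Dirichlet form of $X\circ S$ is
\[
\sF^S=\on{Dom}\bigl(f(L)^{1/2}\bigr),\qquad \sE^S(u)=\|f(L)^{1/2}u\|^2;
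\]
see \cite{Oku,SSV}. Since $f$ is concave and increasing,
\begin{equation}\label{e:conc}
f(\lam_0)\Bigl(1\wedge\frac\lam{\lam_0}\Bigr)\le f(\lam)\le
f(\lam_0)\Bigl(1+\frac\lam{\lam_0}\Bigr)\quad\text{for all }\lam,\lam_0>0 .
\end{equation}
We say that $S$ \emph{has scale} $\vp$ if $f(1/\psi_c(r))\asymp1/\vp(r)$ for all $r>0$. We
put
\[
g(r)=\psi_c(r)/\vp(r),
\]
and call $\vp$ \emph{subcritical} if $g(r)/g(R)\lesssim(r/R)^\delta$ for all $r\le R$ and
some $\delta>0$. For $\psi_c(r)=r^{d_w}$ and $\vp(r)=r^\alpha$ this means $\alpha<d_w$.

\subsection{Statement of the main results}

\begin{theorem}[Characterization of comparable forms]\label{t:main}
Let $\vp$ be a scale function and let $(\sE,\sF)$ satisfy $\on{TJ}(\vp)$. Assume one of the
following.
\begin{enumerate}[\rm(I)]
\item There is a scale function $\psi_j$ such that $\on{TJ}(\psi_j)$ holds and
\[
\int_0^r\frac{\psi_c(s)}{s\,\psi_j(s)}\,ds\lesssim g(r)\quad\text{for all }r>0.
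\]
This is automatic, with $\psi_j=\vp$, if $\vp$ is subcritical.
\item $\psi_c(r)=r^2$, and $\on{UJS}$ holds.
\item $M=\bR^n$, $\mu$ is Lebesgue measure, and $X$ is Brownian motion.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[\rm(a)]
\item There is a subordinator $S$ of scale $\vp$ such that $\sF=\sF^S$ and
$\sE(u)\asymp\sE^S(u)$ for all $u\in\sF$.
\item $\on{Cap}(\vp)$ and $\on{PP}(\vp)$ hold.
\end{enumerate}
\end{theorem}

A diffusion part is allowed. In cases (I) and (III) the jump measure may be singular.

\begin{cor}[Subordination via the parabolic Harnack inequality]\label{c:main}
Let $(\sE,\sF)$ be of pure jump type with $J(dx,dy)=J(x,dy)\mu(dx)$, and suppose that it
satisfies $\on{PHI}(\vp)$. Assume that $\psi_c(r)=r^2$, or that $\vp$ is subcritical.
\begin{enumerate}[\rm(a)]
\item There is a subordinator $S$ of scale $\vp$ with $\sF=\sF^S$ and $\sE\asymp\sE^S$.
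\item Let $(\sE',\sF')$ be a second such form, with scale function $\vp'$. Then
$\sF\subset\sF'$ and $\sE'\lesssim\sE$ if and only if $\vp\lesssim\vp'$. In particular, two
such forms with the same scale function are comparable.
\item If $\psi_c(r)=r^2$, then for all $x\in M$ and $r>0$,
\[
\fint_{B(x,r)}\int_{B(y,r)}d(y,z)^2J(y,dz)\,\mu(dy)\lesssim\frac{r^2}{\vp(r)} .
\]
\end{enumerate}
\end{cor}

\begin{remark}
The closest earlier result is that of \cite{LM}, which builds on \cite{BKKL}. It assumes
$J(x,y)\asymp1/(V(x,d(x,y))\psi_j(d(x,y)))$. For such kernels, the left side in
Corollary~\ref{c:main}(c) is comparable to the integral $\int_0^rs/\psi_j(s)\,ds$ that appears
there. That heat kernel bounds determine the form of a \emph{diffusion} goes back to
\cite{GHL03}. For jump processes, the recent work \cite{Mur} adapts \cite{Eri} to reduce
stable-like heat kernel estimates to a capacity bound, again under two-sided bounds on the
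kernel.

On $\bR^n$, comparability with the $H^{\alpha/2}$ seminorm is a basic hypothesis in
\cite{DK}. It is verified for kernels satisfying various lower bounds in \cite{DK,BKS,CS},
while \cite{KW} works with the Poincar\'e and Sobolev inequalities instead. Consider a pure
jump form with $\on{TJ}(r^\alpha)$, $\alpha<2$, whose domain contains the compactly
supported Lipschitz functions. Then $\on{Cap}(r^\alpha)$ is automatic, so
Theorem~\ref{t:main} shows that the Poincar\'e inequality alone implies comparability with
the $H^{\alpha/2}$ seminorm.
\end{remark}

\begin{remark}
One case of question (b) is not settled here, namely when the diffusion is not Gaussian and
(I) fails. The only missing ingredient is estimate \eqref{e:SJ} below. When energy measures
are singular, it resembles a matrix-weighted Carleson embedding \cite{CT}, and we do not
know whether it holds.
\end{remark}

\section{Subordinator with comparable Dirichlet form}\label{s:3}

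We begin with three estimates of a standard kind.

\begin{lem}\label{l:tail}
If $\on{TJ}(\vp)$ holds, then for $u\in L^2$ and $r>0$,
\[
\sE^{>r}(u)\lesssim\frac{\|u\|^2}{\vp(r)},\qquad
\int_{\{r<d(x,y)\le2r\}}(u(x)-u(y))^2J(dx,dy)\lesssim\frac{D_{3r}(u)}{\vp(r)} .
\]
\end{lem}

\begin{proof}
The first bound follows from the symmetry of $J$. For the second, let $d(x,y)\le2r$ and
average $(u(x)-u(y))^2\le2(u(x)-u(z))^2+2(u(y)-u(z))^2$ over $z\in B(x,r)$. This gives
$(u(x)-u(y))^2\lesssim h(x)+h(y)$, where $h(x)=\fint_{B(x,3r)}(u(x)-u(z))^2\mu(dz)$. Now
use symmetry again.
\end{proof}

\begin{lem}\label{l:smooth}
Assume $\on{TJ}(\vp)$ and $\on{Cap}(\vp)$. For each $r>0$ there is a linear map
$A_r:L^2\to\sF$ with $\sE(A_ru)\lesssim\|u\|^2/\vp(r)$ and
\[
\|u-A_ru\|^2+\vp(r)\,\sE^{\le r}(A_ru)\lesssim D_{12r}(u).
\]
\end{lem}

\begin{proof}
Let $(x_i)$ be a maximal $r$-separated set, and let $\eta_i$ be a cutoff for
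$B_i=B(x_i,r)$. The function $\chi_i=\eta_i/\sum_k\eta_k$ is a Lipschitz function of
boundedly many $\eta_k$ and vanishes where $\eta_i$ does. Hence $\chi_i\in\sF$ and
$\sE(\chi_i)\lesssim\mu(B_i)/\vp(r)$. Put $A_ru=\sum_iu_{B_i}\chi_i$, and suppose first that
$u$ has bounded support.

On $B(x_l,2r)$, the function $A_ru-u_{B_l}$ agrees with
\[
h_l=\sum_{i:\,d(x_i,x_l)<4r}(u_{B_i}-u_{B_l})\chi_i .
\]
The square of each coefficient is $\lesssim\Var_{B(y,6r)}u$ for every $y\in B_l$. Consider
the local energy of $A_ru$ in $B_l$ together with the energy of the jumps of length at most
$r$ from $B_l$. It is at most
\begin{equation}\label{e:local}
\sE(h_l)\lesssim\frac1{\vp(r)}\int_{B_l}\Var_{B(y,6r)}u\,\mu(dy).
\end{equation}
Likewise $\int_{B_l}|u-A_ru|^2d\mu\lesssim\int_{B_l}\Var_{B(y,6r)}u\,\mu(dy)$. Summing over
$l$ and using \eqref{e:D} gives the displayed estimate. Lemma~\ref{l:tail} then gives
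$\sE(A_ru)\lesssim\|u\|^2/\vp(r)$. Since $\sE$ is closed, both estimates extend to $L^2$.
\end{proof}

\begin{lem}\label{l:K}
For $u\in L^2$ and $r>0$ we have $D_r(u)\asymp\langle(1\wedge\psi_c(r)L)u,u\rangle$. In
particular $D_{2r}(u)\asymp D_r(u)$.
\end{lem}

\begin{proof}
By the spectral theorem, the right side is comparable to the infimum of
$\|u-v\|^2+\psi_c(r)\sE^c(v)$ over $v\in\sF^c$. This infimum is $\gtrsim D_r(u)$ by
\eqref{e:D} and $\on{PP}(\psi_c)$. It is $\lesssim D_r(u)$ by the choice $v=A_{r/12}u$, where
$A_{r/12}$ is constructed from $\sE^c$.
\end{proof}

From now until Section~\ref{s:proofs}, $(\sE,\sF)$ satisfies $\on{TJ}(\vp)$,
$\on{Cap}(\vp)$ and $\on{PP}(\vp)$. Define
\[
\Phi(\lam)=\frac1{\vp(\psi_c^{-1}(1/\lam))},\qquad G(\lam)=\inf_{0<t\le\lam}\frac{\Phi(t)}t .
\]
The function $G$ is continuous and non-increasing. Fix $\vartheta\in(0,\frac12]$ such that
$\Phi(\lam)/\Phi(\lam_0)\gtrsim(\lam/\lam_0)^{2\vartheta}$ for $\lam\ge\lam_0$.

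\begin{lem}\label{l:sub}
We have $g(r)\lesssim g(R)$ for $r\le R$, and $g(r)\asymp G(1/\psi_c(r))$. There is a
subordinator $S$ of scale $\vp$. Its drift is $G(\infty)$, and
$f(\lam)\asymp\Phi(\lam)\asymp\lam G(\lam)$.
\end{lem}

\begin{proof}
Let $\eta$ be a cutoff for $B(x,R)$. By reverse doubling,
$D_{KR}(\eta)\gtrsim V(x,R)$ for a large constant $K$. So Lemma~\ref{l:K} and
$\on{PP}(\vp)$ give
\[
V(x,R)\lesssim D_R(\eta)\lesssim\frac{\psi_c(R)}{\psi_c(r)}D_r(\eta)
\lesssim\frac{\psi_c(R)}{\psi_c(r)}\,\vp(r)\,\frac{V(x,R)}{\vp(R)} .
\]
Thus $g(r)\lesssim g(R)$. Since $\Phi(\lam)/\lam=g(r)$ for $\lam=1/\psi_c(r)$, it follows
that $G(\lam)\asymp\Phi(\lam)/\lam$. Let $\sigma=-dG$, a measure on $(0,\infty)$, and put
\[
f(\lam)=G(\infty)\lam+\int_0^\infty\frac{\lam t}{\lam+t}\,\sigma(dt)
\asymp\lam G(\lam)+\int_0^\lam t\,\sigma(dt).
\]
The last integral is at most
$\int_0^\lam G(t)\,dt\le\int_0^\lam\Phi(t)\,dt/t\lesssim\Phi(\lam)$. Hence $f\asymp\Phi$.
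Finally $\lam t/(\lam+t)=\int_0^\infty(1-e^{-\lam s})t^2e^{-ts}ds$, so $f$ is the Laplace
exponent of a subordinator with drift $G(\infty)$.
\end{proof}

We divide the spectrum of $L$ into the \emph{blocks}
\[
I_j=\{\lam>0:2^{-j-1}<G(\lam)\le2^{-j}\},\qquad j\in\bZ .
\]
These are consecutive intervals, some of which may be empty. A block can contain
arbitrarily many dyadic scales. There is an unbounded block exactly when $G(\infty)>0$.

The next proposition reduces the theorem to one estimate on small jumps. Step 4 of its
proof is a version, in the frequency variable, of the IMS localization argument for
Schr\"odinger operators \cite{Sim}.

\begin{prop}\label{p:comp}
Suppose that
\begin{equation}\label{e:SJ}
\int_{\{d(x,y)\le r\}}(v(x)-v(y))^2J(dx,dy)\lesssim g(r)\,\sE^c(v)
\quad\text{for all }v\in\sF^c,\ r>0 .
\end{equation}
Then $\sF=\sF^S$ and $\sE\asymp\sE^S$, where $S$ is given by Lemma~\ref{l:sub}.
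\end{prop}

\begin{proof}
For $u\in L^2$, let $u_j=\one_{I_j}(L)u$ and $b_j(u)=\sE^S(u_j)\in[0,\infty]$. Then
$\sE^S(u)=\sum_jb_j(u)$ and $b_j(u)\asymp2^{-j}\sE^c(u_j)$. Let $e_i(u)$ be the integral of
$(u(x)-u(y))^2$ against $J$ over the pairs with $1/\psi_c(d(x,y))\in I_i$. Each $e_i^{1/2}$
is a seminorm, possibly infinite. It is lower semicontinuous on $L^2$ by Fatou's lemma.

\smallskip\noindent\emph{Step 1: a single block.} We claim that
\begin{equation}\label{e:one}
b_j(u)\lesssim\sE(u)\quad\text{for all }u\in\sF,\ j\in\bZ .
\end{equation}
Take $\lam_0=1/\psi_c(r)\in I_j$. By Lemma~\ref{l:K} and $\on{PP}(\vp)$,
\[
\langle\one_{I_j\cap(0,\lam_0]}(L)f(L)u,u\rangle
\lesssim2^{-j}\lam_0\langle(1\wedge L/\lam_0)u,u\rangle
\lesssim\frac{D_r(u)}{\vp(r)}\lesssim\sE(u).
\]
Now let $\lam_0\uparrow\sup I_j$.

\smallskip\noindent\emph{Step 2: almost orthogonality.} We claim that
\begin{equation}\label{e:orth}
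e_i(u_j)^{1/2}\lesssim2^{-\vartheta|i-j|}\,b_j(u)^{1/2}.
\end{equation}
We may assume that $I_i$ and $I_j$ are non-empty. If $i\ge j$, apply \eqref{e:SJ} with
$1/\psi_c(r)\in I_i$ and let $r$ increase. This gives
$e_i(u_j)\lesssim2^{-i}\sE^c(u_j)\asymp2^{j-i}b_j(u)$.

If $i<j$, put $\lam_0=\sup I_i$. Lemma~\ref{l:tail} gives
$e_i(u_j)\lesssim\Phi(\lam_0)\|u_j\|^2$. For $\lam\in I_j$ we have
$\lam G(\lam)\gtrsim\lam_0G(\lam_0)$, so $\lam/\lam_0\gtrsim2^{j-i}$. Therefore
$\Phi(\lam_0)\lesssim2^{-2\vartheta(j-i)}f(\lam)$, and \eqref{e:orth} follows.

\smallskip\noindent\emph{Step 3: the upper bound.} Let $u\in\sF^S$. By \eqref{e:orth} and
Young's inequality for convolutions, $\sum_ie_i(u)\lesssim\sE^S(u)$. By Lemma~\ref{l:K} and
\eqref{e:conc}, $D_r(u)\lesssim\vp(r)\sE^S(u)$. So Lemmas~\ref{l:tail} and \ref{l:smooth}
show that $A_ru\to u$ in $L^2$ as $r\to0$, and that
\[
\sE(A_ru)\le\sE^{\le r}(A_ru)+2\sE^{>r}(u)+2\sE^{>r}(u-A_ru)\lesssim\sE^S(u).
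\]
Hence $u\in\sF$, $\sE(u)\lesssim\sE^S(u)$, and $A_ru\to u$ weakly in $\sF$.

By weak lower semicontinuity, Lemma~\ref{l:K} and dominated convergence (using
\eqref{e:conc}), we also have
\[
\sE^\loc(u)\lesssim\liminf_{r\to0}\frac{D_r(u)}{\vp(r)}
\lesssim\lim_{\lam_0\to\infty}f(\lam_0)\langle(1\wedge L/\lam_0)u,u\rangle .
\]
This limit is $0$ if $G(\infty)=0$, and is $G(\infty)\sE^c(u)$ otherwise. In the second
case we add $\sE^\loc$ to the term $e_i$ of the unbounded block. In both cases
\eqref{e:orth} remains true, and $\sE=\sum_ie_i$ on $\sF^S$.

\smallskip\noindent\emph{Step 4: the lower bound on $\sF^S$.} Let $u\in\sF^S$ and let $N$ be
a positive integer. For $k\in\bZ$ put
\[
\tau^k_j=(1-|j-k|/N)_+,\qquad w^k=\sum_j\tau^k_ju_j\in\sF^S .
\]
Since $b_k(w^k)=b_k(u)$, estimate \eqref{e:one} gives
\[
\sE^S(u)\lesssim\sum_k\sE(w^k)=\sum_i\sum_ke_i(w^k).
\]
For each $i$, write $w^k=\tau^k_iu+\sum_j(\tau^k_j-\tau^k_i)u_j$. We have
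\[
\sum_k(\tau^k_i)^2\le2N,\qquad\sum_k(\tau^k_j-\tau^k_i)^2\le\frac{4|i-j|^2}N .
\]
Minkowski's inequality in the variable $k$ and \eqref{e:orth} therefore give
\[
\Bigl(\sum_ke_i(w^k)\Bigr)^{1/2}\lesssim N^{1/2}e_i(u)^{1/2}
+N^{-1/2}\sum_j|i-j|\,2^{-\vartheta|i-j|}\,b_j(u)^{1/2}.
\]
Square, sum over $i$ and use Young's inequality. We obtain
\[
\sE^S(u)\le CN\sE(u)+CN^{-1}\sE^S(u),
\]
with $C$ independent of $N$. Taking $N\ge2C$ yields $\sE^S(u)\lesssim\sE(u)$.

\smallskip\noindent\emph{Step 5: the domains agree.} Let $u\in\sF$. If there is an unbounded
block $I_j$, then $u_j\in\sF^S$ by \eqref{e:one}, while $u-u_j$ has bounded spectrum. So
$u\in\sF^S$.

Otherwise $v_k=\sum_{j\le k}u_j$ belongs to $\sF^S$ for every $k$. Apply \eqref{e:orth} and
\eqref{e:one} to the sum defining $v_k$ when $i>k$, and to $v_k=u-\sum_{j>k}u_j$ when
$i\le k$. This gives
\[
e_i(v_k)^{1/2}\lesssim e_i(u)^{1/2}+2^{-\vartheta|i-k|}\sE(u)^{1/2}.
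\]
By Step 4, $\sE^S(v_k)\lesssim\sE(v_k)=\sum_ie_i(v_k)\lesssim\sE(u)$. Letting $k\to\infty$
shows that $u\in\sF^S$.
\end{proof}

\section{A Carleson estimate for the jump kernel}

We now prove \eqref{e:SJ} in cases (II) and (III). Until Section~\ref{s:proofs} we assume
$\psi_c(r)=r^2$.

\subsection{Oscillations}

Let $\Lip v(x)=\limsup_{y\to x}|v(x)-v(y)|/d(x,y)$. For a ball $B$ of radius $s$, and for
$q=1,2$, put
\[
o_q(u,B)=\frac1s\Bigl(\fint_B|u-u_B|^qd\mu\Bigr)^{1/q},\qquad
u^*_\eps(x)=\sup_{s\ge\eps}o_2(u,B(x,s)).
\]
Let $U_tu(x)$ be the average of $u$ with respect to the weight $(1-d(x,\cdot)/t)_+$. Then
$\|u-U_tu\|^2\lesssim D_t(u)$. If $t:M\to[\eps,\infty)$ is $1$-Lipschitz, then
$v(x)=U_{t(x)}u(x)$ is locally Lipschitz, and
\begin{equation}\label{e:moll}
\Lip v(x)\lesssim o_1(u,B(x,2t(x))).
\end{equation}
Indeed, suppose $x$ is moved by a distance $h\le t(x)/4$. The weight changes by
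$O(h/t(x))$, remains supported in $B(x,2t(x))$, and has integral comparable to
$V(x,t(x))$. Subtracting from $u$ its mean over this ball gives \eqref{e:moll}.

\begin{lem}\label{l:KZ}
There are $p\in(1,2)$ and $A\ge1$ such that, for all locally Lipschitz $v$,
\begin{equation}\label{e:KZ}
o_2(v,B(x,r))\lesssim\Bigl(\fint_{B(x,Ar)}(\Lip v)^pd\mu\Bigr)^{1/p}.
\end{equation}
Moreover $\|u^*_\eps\|^2\lesssim\eps^{-2}D_\eps(u)$ for all $u\in L^2$ and $\eps>0$.
\end{lem}

\begin{proof}
We may assume that $v$ is Lipschitz with bounded support. Construct $A_\eps$ from $\sE^c$,
apply \eqref{e:PI} to $A_\eps v$, and bound the right side using \eqref{e:local}. The
functions $y\mapsto\eps^{-2}\Var_{B(y,6\eps)}v$ are uniformly bounded, and their upper limit
as $\eps\to0$ is $\lesssim(\Lip v)^2$. This proves \eqref{e:KZ} with $p=2$.

By the theorem of Keith and Zhong \cite[Theorem 1.0.1]{KZ}, on a complete doubling space
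this implies the same inequality for some $p<2$, with $o_1$ on the left. By
\cite[Theorem 5.1]{HK}, $o_1$ can be replaced by $o_2$ if $p$ is close enough to $2$.

Now let $v=U_\eps u$. By \eqref{e:moll} and \eqref{e:D},
$\|\Lip v\|^2\lesssim\eps^{-2}D_\eps(u)$. So \eqref{e:KZ} and the Hardy--Littlewood maximal
theorem in $L^{2/p}$ give $\|v^*_\eps\|^2\lesssim\eps^{-2}D_\eps(u)$. Finally,
\[
(u-v)^*_\eps(x)^2\lesssim\sum_{k\ge0}(2^k\eps)^{-2}\fint_{B(x,2^{k+1}\eps)}|u-v|^2d\mu ,
\]
and the integral of the right side is $\lesssim\eps^{-2}\|u-v\|^2\lesssim\eps^{-2}D_\eps(u)$.
\end{proof}

\subsection{The Carleson estimate}

We use the dyadic cubes of Christ \cite[Theorem 11]{Chr}. There are constants
$\kappa\in(0,\frac12]$, $c_1\in(0,1]$ and $C_1,\theta>0$ with the following properties. For
each $k\in\bZ$, the cubes of side $\kappa^k$ are disjoint open sets that cover $M$ up to a
null set, and each lies in one cube of side $\kappa^{k-1}$. A cube $Q$ of side
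$\ell=\ell(Q)$ contains a ball $B(z_Q,c_1\ell)$, has diameter at most $C_1\ell$, and
satisfies
\begin{equation}\label{e:thin}
\mu\{x\in Q:d(x,M\setminus Q)\le\gamma\ell\}\lesssim\gamma^\theta\mu(Q)
\quad\text{for all }\gamma>0 .
\end{equation}
Each cube is labelled with its generation, and $Q\subset Q'$ includes the requirement
$\ell(Q)\le\ell(Q')$. In case (III) we take the standard dyadic cubes, with centres $z_Q$.
Put
\[
Q^*=B(z_Q,(C_1+2)\ell),\qquad W(Q)=\{(x,y):x\in Q,\ \kappa\ell<d(x,y)\le\ell\},
\]
\[
m(Q)=\ell^2J(W(Q)).
\]
The sets $W(Q)\subset Q\times Q^*$ partition the support of $J$ up to a $J$-null set. The
tail bound gives $m(Q)\lesssim g(\ell)\mu(Q)$. The next result says that the same bound
holds for the sum over all smaller scales.

\begin{prop}\label{p:carl}
In cases {\rm(II)} and {\rm(III)}, every cube $Q_0$ satisfies
\[
\sum_{Q\subset Q_0}m(Q)\lesssim g(\ell(Q_0))\,\mu(Q_0).
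\]
\end{prop}

We first record how (II) and (III) are used. In case (II), apply $\on{UJS}$ in each variable
with radius $\kappa\ell/4$. This gives
\begin{equation}\label{e:ujs}
J(x,y)\lesssim\frac{\widehat m(Q)}{\ell^2\mu(Q)^2}\quad\text{for a.e.\ }(x,y)\in W(Q),
\end{equation}
where $\widehat m(Q)$ is the sum of $m(P)$ over the cubes $P$ of side $\kappa\ell$, $\ell$ or
$\ell/\kappa$ that meet $Q^*$.

In case (III), for $v\in H^1(\bR^n)$ put $p_Q=\fint_Q\nabla v$ and
\[
\beta_Q(v)^2=\ell^{-2}\int_{Q^*}|v(x)-v_Q-p_Q\cdot(x-z_Q)|^2dx .
\]
The tail bound and the symmetry of $J$ give
\begin{equation}\label{e:aff}
\int_{W(Q)}\bigl(v(x)-v(y)-p_Q\cdot(x-y)\bigr)^2J(dx,dy)\lesssim g(\ell)\beta_Q(v)^2 .
\end{equation}
We also have the following variant of Dorronsoro's estimate \cite{Dor}:
\begin{equation}\label{e:dor}
\sum_Q\beta_Q(v)^2\lesssim\|\nabla v\|^2 .
\end{equation}
To prove it, suppose first that the frequencies of $v$ have size comparable to $\xi$, and
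sum over the cubes of side $\ell$. If $\xi\ell\le1$, two applications of the Poincar\'e
inequality bound the sum by $C(\xi\ell)^2\|\nabla v\|^2$. If $\xi\ell>1$, the divergence
theorem and the trace inequality give
\[
|Q|\,|p_Q|^2\lesssim\ell^{-1}\int_{\partial Q}v^2
\lesssim\int_Q\bigl(\ell^{-2}v^2+\ell^{-1}|v||\nabla v|\bigr),
\]
so the sum is at most $C(\xi\ell)^{-1}\|\nabla v\|^2$. A Littlewood--Paley decomposition and
Young's inequality give \eqref{e:dor}.

\begin{proof}[Proof of Proposition~\ref{p:carl}]
It suffices to treat one block at a time. Fix $j$ and two sides $\eps\le R$ with
$\eps^{-2},R^{-2}\in I_j$. \emph{In the rest of the proof, only cubes with side in
$[\eps,R]$ are considered.} Put
\[
T(Q)=\sum_{P\subset Q}m(P),\qquad\Lambda=\sup_Q\frac{T(Q)}{\mu(Q)}<\infty .
\]
We show that $\Lambda\lesssim2^{-j}$, uniformly in $\eps$ and $R$. The proposition then
follows by summing over the blocks, since $2^{-j}\lesssim g(\ell(Q_0))$ for all blocks that
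occur.

Replacing $\sE$ by $2^j\sE$ and $\vp$ by $2^{-j}\vp$ changes none of the constants in the
hypotheses. So we may assume that $\vp(s)\asymp s^2$ on $[\kappa\eps,R/\kappa]$. Then
$m(Q)\lesssim\mu(Q)$, and we must prove $\Lambda\lesssim1$.

Fix a cube $Q_0$ of side $\rho$ and centre $z_0$. For a small constant $\tau$ specified
below, we may assume $\eps\le\tau\rho$; otherwise there are boundedly many generations and
$T(Q_0)\lesssim\mu(Q_0)$. We use a stopping time argument of John--Str\"omberg type
\cite{Str}.

\medskip\noindent\textbf{Case (II).} Take $\tau=c_1/10$. Let $u=\rho\eta$, where $\eta$ is a
cutoff for $B(z_0,2\tau\rho)$. By Lemma~\ref{l:KZ} and $\on{PP}(\vp)$,
\begin{equation}\label{e:test}
\|u^*_\eps\|^2\lesssim\sE(u)\lesssim\mu(Q_0).
\end{equation}
The idea is that on a definite part of $Q_0$ the function $u$ has slope of order one at
\emph{every} scale. There its level sets are thin, so by \eqref{e:ujs} most jumps contribute
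to its energy.

\smallskip\noindent\emph{Step 1: stopping cubes.} Call $Q\subset Q_0$ \emph{flat} if
$o_1(u,Q^*)<c$, and \emph{steep} if $o_2(u,Q^*)>H$. Let $\Omega$ be the union of the flat
cubes. We claim that there are constants $c,c_0>0$ for which
$\mu(\Omega)\le(1-2c_0)\mu(Q_0)$.

Let $P$ range over the maximal flat cubes, and define
\[
t(x)=\max\Bigl\{\eps,\ \sum_P\min\{d(x,M\setminus P),\tau\ell(P)\}\Bigr\},\qquad
v(x)=U_{t(x)}u(x).
\]
The cubes $P$ are disjoint, so $t$ is $1$-Lipschitz, with values in $[\eps,\tau\rho]$. Thus
$v=\rho$ on $B(z_0,\tau\rho)$ and $v=0$ outside $B(z_0,5\tau\rho)$. In particular $\Lip v$
vanishes outside $Q_0$. Reverse doubling and \eqref{e:KZ}, applied on a large multiple of
this ball, give
\[
\mu(Q_0)\lesssim\int_{Q_0}(\Lip v)^pd\mu .
\]
By \eqref{e:moll}, $\Lip v\lesssim u^*_\eps$ everywhere. Let $0<\gamma<\tau$. If $x\in P$ and
$d(x,M\setminus P)>\gamma\ell(P)$, then $\gamma\ell(P)\le t(x)\le\ell(P)$. Hence
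$B(x,2t(x))\subset P^*$, and $\Lip v(x)\le C_\gamma c$ because $P$ is flat. On the rest of
$Q_0$ we use H\"older's inequality, \eqref{e:test} and \eqref{e:thin}. The result is
\[
1\lesssim(C_\gamma c)^p+
\Bigl(\frac{\mu(Q_0\setminus\Omega)}{\mu(Q_0)}+\gamma^\theta\Bigr)^{1-p/2}.
\]
Choosing first $\gamma$ and then $c$ small proves the claim.

Since $o_2(u,Q^*)\lesssim\inf_Qu^*_\eps$, estimate \eqref{e:test} allows us to fix $H$ so
that the union of the steep cubes has measure at most $c_0\mu(Q_0)$. Let $\mathcal P$ be the
family of maximal cubes that are flat or steep. Then
\begin{equation}\label{e:stop}
\sum_{P\in\mathcal P}T(P)\le(1-c_0)\Lambda\,\mu(Q_0).
\end{equation}
Call $Q\subset Q_0$ \emph{regular} if it lies in no member of $\mathcal P$. A regular cube is
neither flat nor steep.

\smallskip\noindent\emph{Step 2: good cubes.} Let $\delta\in(0,1)$ and let $N$ be a positive
integer. Call a regular cube $Q$ \emph{good} if $\kappa^N\ell(Q)\ge\eps$ and its regular
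subcubes of side $\kappa^N\ell(Q)$ have total measure at least $(1-\delta)\mu(Q)$.

Let $Q$ be regular but not good. Either it lies in the last $N$ generations, or a fraction
$\delta$ of it is covered by members of $\mathcal P$ from the next $N$ generations. Each
member of $\mathcal P$ serves in this way for at most $N$ cubes. Hence
\begin{equation}\label{e:bad}
\sum_{Q\text{ regular, not good}}m(Q)\lesssim\frac N\delta\,\mu(Q_0).
\end{equation}

\smallskip\noindent\emph{Step 3: level sets are thin.} We claim that, given $\delta$, we can
choose $N$ so that for every good cube $Q$ and every $h\in\bR$ the set
\[
Z=\{x\in Q:|u(x)-h|\le\kappa^N\ell(Q)\}
\]
has measure at most $3\delta\mu(Q)$.

For $1\le k\le N$, put $\ell_k=\kappa^k\ell(Q)$. Let $\mathcal H_k$ be the family of regular
cubes $P\subset Q$ of side $\ell_k$ with $\mu(Z\cap P)\ge\delta\mu(P)$. Since $Q$ is good,
\begin{equation}\label{e:Z}
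\mu(Z)\le2\delta\mu(Q)+\sum_{P\in\mathcal H_k}\mu(P).
\end{equation}
Let $P\in\mathcal H_k$. It is not steep, and $|u-h|\le\ell_k$ on a fraction $\delta$ of it.
So $|u_{P^*}-h|\le C_\delta\ell_k$. As $P$ is not flat either, we get
\[
\fint_{P^*}|u-h|^2d\mu\le C_\delta\ell_k^2,\qquad
\fint_{P^*}|u-h|\,d\mu\ge\frac12\fint_{P^*}|u-u_{P^*}|\,d\mu\ge c\ell_k .
\]
Consequently, for a large enough $C_\delta'$, the set
\[
Z_k=\{c\ell_k/2\le|u-h|\le C'_\delta\ell_k\}
\]
satisfies $\mu(P)\le C_\delta\,\mu(Z_k\cap P^*)$. For fixed $k$, the balls $P^*$ have bounded
overlap and lie in the double of $Q^*$. Each point belongs to at most $C_\delta$ of the sets
$Z_k$. Therefore
\[
\sum_{k=1}^N\sum_{P\in\mathcal H_k}\mu(P)\le C_\delta\,\mu(Q),
\]
with $C_\delta$ independent of $N$. Averaging \eqref{e:Z} over $k$ and taking
$N\ge C_\delta/\delta$ proves the claim.

\smallskip\noindent\emph{Step 4: absorption.} Let $Q$ be good. Apply Step 3 with $h=u(y)$
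for each $y\in Q^*$. It shows that the pairs in $W(Q)$ with
$|u(x)-u(y)|\le\kappa^N\ell(Q)$ have $\mu\otimes\mu$-measure at most
$3\delta\mu(Q)\mu(Q^*)$. By \eqref{e:ujs},
\[
m(Q)\le\kappa^{-2N}\int_{W(Q)}(u(x)-u(y))^2J(dx,dy)+C\delta\,\widehat m(Q).
\]
Each cube contributes to $\widehat m(Q)$ for boundedly many $Q$. The contributing cubes with
side in $[\eps,\rho]$ lie in boundedly many cubes of side $\rho$ near $Q_0$. The other
contributing cubes have side $\kappa\eps$ or $\rho/\kappa$, and obey the tail bound. Thus
\[
\sum_{Q\subset Q_0}\widehat m(Q)\lesssim(\Lambda+1)\mu(Q_0).
\]
Combining this with \eqref{e:test}, \eqref{e:stop} and \eqref{e:bad}, we find
\[
T(Q_0)\le\bigl((1-c_0+C\delta)\Lambda+C_\delta\bigr)\mu(Q_0),
\]
with $C$ independent of $\delta$. Choose $\delta$ with $C\delta\le c_0/2$, and take the
supremum over $Q_0$. This gives $\Lambda\lesssim1$.

\medskip\noindent\textbf{Case (III).} Fix a unit vector $e$. Let $w$ be a function supported
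in the double of $Q_0^*$, equal to $(x-z_0)\cdot e$ on $Q_0^*$, with Lipschitz constant
$\lesssim1$. Put $u=U_\eps A_{\tau\rho}w$, and let $p_Q=\fint_Q\nabla u$. Then
$|u-w|\lesssim\tau\rho$. By the divergence theorem we can fix $\tau$, independently of $e$,
so that $p_{Q_0}\cdot e\ge1/2$.

Lemma~\ref{l:smooth} gives $\sE(A_{\tau\rho}w)\lesssim|Q_0|$. Hence \eqref{e:moll},
$\on{PP}(\vp)$ and Lemma~\ref{l:tail} give
\[
\|\nabla u\|^2+\sE^{>\eps/2}(u)\lesssim|Q_0| .
\]
Let $\Omega$ be the union of the cubes $Q\subset Q_0$ with $p_Q\cdot e<1/4$. Then
\[
\tfrac12|Q_0|\le\int_{Q_0}\partial_eu\le\tfr{1}{4}|Q_0|+|Q_0\setminus\Omega|^{1/2}\|\nabla u\| ,
\]
so $|\Omega|\le(1-2c_0)|Q_0|$ for a constant $c_0>0$. For a large constant $H$, the cubes
with $|p_Q|>H$ cover a set of measure at most $c_0|Q_0|$. Stop at the maximal cubes of either
kind, and define regular cubes as before.

Define $m_e$ and $\Lambda_e$ like $m$ and $\Lambda$, but counting only the pairs for which
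$(x-y)/|x-y|$ is within $1/(8H)$ of $e$. If $Q$ is regular, such pairs satisfy
$p_Q\cdot(x-y)\ge|x-y|/8$. So \eqref{e:aff} gives
\[
m_e(Q)\lesssim\int_{W(Q)}(u(x)-u(y))^2J(dx,dy)+\beta_Q(u)^2 .
\]
By \eqref{e:dor}, the sum over the regular cubes is $\lesssim|Q_0|$. Hence
$\Lambda_e\le(1-c_0)\Lambda_e+C$, that is, $\Lambda_e\lesssim1$. Boundedly many vectors $e$
account for all directions, so $\Lambda\lesssim1$.
\end{proof}

\begin{prop}\label{p:SJ}
Estimate \eqref{e:SJ} holds in cases {\rm(II)} and {\rm(III)}.
\end{prop}

\begin{proof}
Let $\ell_0$ be the smallest side with $\ell_0\ge r$. All sums below run over the cubes of
side at most $\ell_0$. Let $h\ge0$ be measurable. Apply Proposition~\ref{p:carl} to the
maximal cubes on which $\inf h^2>t$, and integrate in $t$. Using Lemma~\ref{l:sub}, we obtain
\begin{equation}\label{e:emb}
\sum_Qm(Q)\inf_Qh^2\lesssim g(r)\|h\|^2 .
\end{equation}
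By the counting in Step 4 above, $\widehat m$ also satisfies the conclusion of
Proposition~\ref{p:carl}. So \eqref{e:emb} holds for $\widehat m$ too.

Let $v\in\sF^c$. In case (II), put $h=\sup_\eps v^*_\eps$. By Lemma~\ref{l:KZ},
$\on{PP}(\psi_c)$ and monotone convergence, $\|h\|^2\lesssim\sE^c(v)$. By \eqref{e:ujs},
\[
\int_{W(Q)}(v(x)-v(y))^2J(dx,dy)\lesssim\widehat m(Q)\,o_2(v,Q^*)^2
\lesssim\widehat m(Q)\inf_Qh^2 .
\]
In case (III), let $h$ be the dyadic maximal function of $|\nabla v|$. By \eqref{e:aff}, the
same integral is $\lesssim m(Q)\inf_Qh^2+g(r)\beta_Q(v)^2$. In both cases, summing over $Q$
and using \eqref{e:emb} (and \eqref{e:dor} in case (III)) gives \eqref{e:SJ}.
\end{proof}

\subsection{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (a). Lemma~\ref{l:K} and the first inequality in \eqref{e:conc}, with
$\lam_0=1/\psi_c(r)$, give $\on{PP}(\vp)$. Let $\eta$ be a cutoff for $B(x,r)$ with respect to
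$\sE^c$. The second inequality in \eqref{e:conc} gives
\[
\sE^S(\eta)\lesssim\frac{\|\eta\|^2+\psi_c(r)\sE^c(\eta)}{\vp(r)}
\lesssim\frac{V(x,r)}{\vp(r)} .
\]
So $\on{Cap}(\vp)$ holds.

Assume (b). By Proposition~\ref{p:comp}, it suffices to verify \eqref{e:SJ}. In cases (II)
and (III) this is Proposition~\ref{p:SJ}. In case (I), apply Lemma~\ref{l:tail} with $\psi_j$
in place of $\vp$, and then $\on{PP}(\psi_c)$. The left side of \eqref{e:SJ} is at most a
constant times
\[
\sum_{k\ge1}\frac{D_{3\cdot2^{-k}r}(v)}{\psi_j(2^{-k}r)}
\lesssim\sE^c(v)\int_0^r\frac{\psi_c(s)}{s\,\psi_j(s)}\,ds\lesssim g(r)\sE^c(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
\begin{enumerate}[(a)]
\item Proposition~\ref{p:ckw} gives $\on{TJ}(\vp)$, $\on{UJS}$, $\on{Cap}(\vp)$ and
$\on{PP}(\vp)$. So Theorem~\ref{t:main} applies, in case (I) or (II).
\item If $\vp\lesssim\vp'$, the Laplace exponents given by (a) satisfy $f'\lesssim f$. Hence
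$\sF\subset\sF'$ and $\sE'\lesssim\sE$. Conversely, let $\eta\in\sF$ be a cutoff for
$B(x,r)$. As in the proof of Lemma~\ref{l:sub},
\[
V(x,r)\lesssim D_r(\eta)\lesssim\vp'(r)\sE'(\eta)\lesssim\vp'(r)V(x,r)/\vp(r).
\]
\item Up to a null set, $B(x,r)$ is covered by boundedly many cubes whose side is the
smallest one that is at least $r$. Apply Proposition~\ref{p:carl} to each of them.\qedhere
\end{enumerate}
\end{proof}

\end{document}
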